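\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\dto}{\boldsymbol{\delta}^2_1}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{A short proof of Becker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, under $\AD+V=L(\bR)$, $\omega_2$ is
$\dto$-supercompact and ${<}\Theta$-strongly compact. The measures come from a
two-line recursion that applies to any coding of ordinals by reals.
\end{abstract}

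The $\dto$-supercompactness of $\omega_2$ under $\AD+V=L(\bR)$ is due to Becker
(\cite{Becker}). It was extended to the projective ordinals by Becker and
Jackson (\cite{BJ}), and by Jackson (\cite{Jackson}) to the regular cardinals
that are Suslin or successors of Suslin cardinals. Following Neeman's treatment
of $\omega_1$ (\cite{Neeman}), Sargsyan (\cite{Sargsyan}) derived Becker's
theorem from the HOD analysis, and obtained the ${<}\Theta$-strong compactness
of $\omega_2$ along the way.

This note proves both results. As in \cite{Sargsyan}, we push the cone measure
forward along a map $x\mapsto B(x)$, and the difficulty is to arrange that any
countable ordinal can be collapsed without changing $B(x)$. In \cite{Sargsyan}
this is achieved with suitable premice, generic comparison and the
Harrington--Kechris theorem. We build it into the definition: $B(x)$ is a union
of countable sets indexed by finite sequences of countable ordinals, and a
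collapse merely shifts the indices. The construction uses no inner models or
forcing relations, and it needs no estimate on the complexity of the coding or
of the category quantifier. The background is classical descriptive set theory.

The outline just described, and the use of the Coding Lemma for completeness,
are taken from \cite{Sargsyan}. The use of the Coding Lemma for normality is
Becker's idea, and so is the use of Baire category in this problem. Category on
spaces of enumerations also underlies the generic codes of Kechris and Woodin
(\cite{KW}). Our contribution is the recursion defining $B(x)$ and the short
proofs it allows. We know the argument of \cite{Becker} only through the account
in \cite{Sargsyan}, and so have not compared it with ours line by line.

\section{A measure on $\wp_{\omega_2}(\lambda)$}

Throughout, we work in $\mathrm{ZF}+\AD+V=L(\bR)$, which implies DC
(\cite{KechrisDC}), and $\bR=\omega^\omega$. The set $\wp_{\omega_2}(\lambda)$
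consists of the subsets of $\lambda$ of size at most $\omega_1$.

Let $D\supseteq\bR$ be the set of functions from $\omega$ to $\omega_1$. For
$a,b\in D$, write $a\leq b$ if $a$ is ordinal definable from $b$, and
$a\equiv b$ if $a\leq b\leq a$. The interleaving $a\oplus b$ is a least upper
bound of $a$ and $b$. The reals below a given $a$ form a wellorderable set,
which is therefore countable.

The \emph{cone} with base $y\in\bR$ is $\{x\in\bR:y\leq x\}$. A set of reals
closed under $\equiv$ contains a cone or is disjoint from one. Indeed, by
Martin's theorem (\cite{Martin}) the set or its complement contains all reals
Turing above some $y$, and $y\leq x$ implies $x\equiv x\oplus y$.

For $\xi<\omega_1$, let $X_\xi\subseteq D$ be the Polish space $(\xi+1)^\omega$,
where $\xi+1$ is discrete. Under $\AD$ every subset of a Polish space has the
Baire property. The next lemma is a well-known consequence.

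\begin{lemma}\label{category}
Let $\xi<\omega_1$ and let $\lambda$ be an ordinal.
\begin{enumerate}
\item A wellordered union of meager subsets of $X_\xi$ is meager.
\item Suppose $H:X_\xi\to\wp(\lambda)$, and $H(g)=H(h)$ whenever $g$ and $h$
differ in finitely many places. Then $H$ is constant on a comeager set.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, take a nonmeager union $N=\bigcup_{\alpha<\theta}N_\alpha$ of
meager sets with $\theta$ least. Then $\theta$ is a limit ordinal. For $g\in N$
let $r(g)$ be the least $\alpha$ with $g\in N_\alpha$. For each $h\in N$ the set
$\{g\in N:r(g)\leq r(h)\}$ is meager, so $\{(g,h)\in N^2:r(g)\leq r(h)\}$ is
meager by the Kuratowski--Ulam theorem (\cite[8.41]{Kechris}). This set and its
mirror image cover $N^2$. So $N^2$ is meager, and hence so is $N$, a
contradiction.

For (2), each set $\{g:\alpha\in H(g)\}$ is meager or has meager complement, by
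the topological zero-one law (\cite[8.47]{Kechris}). By (1) the union of these
$\lambda$ meager sets is meager, and $H$ is constant outside it.
\end{proof}

We call the constant in (2) the \emph{generic value} of $H$.

Fix a set $P\subseteq\bR$ and any surjection $\pi:P\to\lambda$. For
$s\in\omega_1^{<\omega}$ and $a\in D$, define $\sigma_s(a)\subseteq\lambda$ by
recursion on the length of $s$:
\begin{align*}
\sigma_\emptyset(a)&=\{\pi(z):z\in P\text{ and }z\leq a\},\\
\sigma_{\xi\cat s}(a)&=\text{the generic value of }
 g\mapsto\sigma_s(a\oplus g)\text{ on }X_\xi.
\end{align*}
Along with the recursion we verify that
\begin{equation}\label{mono}\tag{$*$}
\sigma_s(a)\text{ is countable, and }a\leq b\text{ implies }
\sigma_s(a)\subseteq\sigma_s(b).
\end{equation}
This is clear for $s=\emptyset$. Assume it for $s$. If $g$ and $h$ differ in
finitely many places then $a\oplus g\equiv a\oplus h$, so
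$\sigma_s(a\oplus g)=\sigma_s(a\oplus h)$. Thus the generic value exists. Given
$a\leq b$, choose one $g$ that gives the generic value for both $a$ and $b$.
Then
\[
\sigma_{\xi\cat s}(a)=\sigma_s(a\oplus g)\subseteq\sigma_s(b\oplus g)
=\sigma_{\xi\cat s}(b),
\]
which proves both parts of \eqref{mono} for $\xi\cat s$.

For $x\in\bR$ put
\[
B(x)=\bigcup\{\sigma_s(x):s\in\omega_1^{<\omega}\}.
\]
Sending $(s,\eta)$ to the $\eta$th element of $\sigma_s(x)$ maps a subset of
$\omega_1^{<\omega}\times\omega_1$ onto $B(x)$. Hence
$B(x)\in\wp_{\omega_2}(\lambda)$.

The next lemma is the invariance promised in the introduction. As usual, $\WO$
is the set of reals $w$ coding a wellordering of a subset of $\omega$, and $|w|$
is the order type of that wellordering.

\begin{lemma}\label{shift}
For every $x\in\bR$ and $\xi<\omega_1$ there is a real $u\geq x$ such that
\begin{enumerate}
\item $w\leq u$ for some $w\in\WO$ with $|w|=\xi$,
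\item $\sigma_s(u)=\sigma_{\xi\cat s}(x)$ for all $s\in\omega_1^{<\omega}$,
\item $B(u)=B(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surjections are comeager in $X_\xi$. So by Lemma~\ref{category}(1) there is
a surjection $g:\omega\to\xi+1$ with $\sigma_s(x\oplus g)=\sigma_{\xi\cat s}(x)$
for all $s$. Let $v$ be the real coding the relation $\{(m,n):g(m)<g(n)\}$. The
rank of $n$ in this relation is $g(n)$, so $v\equiv g$. Put $u=x\oplus v$.

The least $g$-preimages of the ordinals below $\xi$, ordered by their
$g$-values, give (1). Since $u\equiv x\oplus g$, we have (2). Finally,
$B(u)\subseteq B(x)$ by (2), and $B(x)\subseteq B(u)$ by \eqref{mono}.
\end{proof}

We also need to find bases for many cones at once. Call a surjection $\varphi$
from a set $Q\subseteq\bR$ onto an infinite ordinal $\gamma$ a
\emph{$\Sigma^2_1$-coding} of $\gamma$ if both
\[
\{(z,z')\in Q^2:\varphi(z)\leq\varphi(z')\}\quad\text{and}\quad
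\{(z,z')\in Q^2:\varphi(z)<\varphi(z')\}
\]
are $\Sigma^2_1$. For example, $w\mapsto|w|$ is a $\Sigma^2_1$-coding of
$\omega_1$. We quote three classical facts. The first is an instance of the
Coding Lemma (\cite[7D.5]{Mosch}). The other two are standard consequences
(\cite[4C, 4E]{Mosch}) of the Martin--Steel theorem that $\Sigma^2_1$ has the
scale property (\cite{MS}).
\begin{enumerate}
\item[(a)] Let $\varphi:Q\to\gamma$ be a $\Sigma^2_1$-coding and let
$(Z_\alpha:\alpha<\gamma)$ be nonempty sets of reals. There are a real $y$ and a
$\Sigma^2_1(y)$ set $C\subseteq\{(z,v):z\in Q,\ v\in Z_{\varphi(z)}\}$ such that
every $\alpha<\gamma$ equals $\varphi(z)$ for some $(z,v)\in C$.
\item[(b)] For every real $x$, every nonempty $\Sigma^2_1(x)$ set of reals has a
member $v\leq x$.
\item[(c)] $\dto$ has a $\Sigma^2_1$-coding, namely a regular $\Sigma^2_1$-norm
on a universal $\Sigma^2_1$ set.
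\end{enumerate}

\begin{lemma}\label{bases}
Let $\varphi:Q\to\gamma$ be a $\Sigma^2_1$-coding, and let
$(K_\alpha:\alpha<\gamma)$ be sets of reals, each containing a cone. Then there
is a real $y$ such that $x\in K_{\varphi(z)}$ whenever $x\in\bR$, $z\in Q$ and
$y,z\leq x$.
\end{lemma}

\begin{proof}
Let $Z_\alpha$ be the set of bases of cones contained in $K_\alpha$, and take
$y$ and $C$ from (a). For $z\in Q$, the set
\[
\{v:\exists z'\,((z',v)\in C\text{ and }\varphi(z')=\varphi(z))\}
\]
is a nonempty $\Sigma^2_1(y\oplus z)$ subset of $Z_{\varphi(z)}$. By (b) it has
a member $v\leq y\oplus z$. Any real above $y$ and $z$ lies in the cone with
base $v$.
\end{proof}

For $A\subseteq\wp_{\omega_2}(\lambda)$, put
\[
A\in\mu_\pi\iff\{x\in\bR:B(x)\in A\}\text{ contains a cone.}
\]

\begin{lemma}\label{complete}
The family $\mu_\pi$ is an ultrafilter, and it is $\omega_2$-complete.
\end{lemma}

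\begin{proof}
By \eqref{mono}, $x\equiv x'$ implies $B(x)=B(x')$, so $\mu_\pi$ is an
ultrafilter. Suppose $A_\xi\in\mu_\pi$ for $\xi<\omega_1$. Let $y$ be given by
Lemma~\ref{bases} for the coding $w\mapsto|w|$ and the sets
$K_\xi=\{x:B(x)\in A_\xi\}$. Given a real $x\geq y$ and $\xi<\omega_1$, take $u$
and $w$ from Lemma~\ref{shift}. Since $y,w\leq u$, we get $B(x)=B(u)\in A_\xi$.
Thus the cone with base $y$ witnesses $\bigcap_{\xi<\omega_1}A_\xi\in\mu_\pi$.
\end{proof}

\section{$\omega_2$ is ${<}\Theta$-strongly compact and $\dto$-supercompact}

\begin{proposition}\label{fine}
Let $\pi$ map a set of reals onto $\lambda$. Then $\mu_\pi$ is superfine: it
contains $\{B\in\wp_{\omega_2}(\lambda):E\subseteq B\}$ for each
$E\in\wp_{\omega_2}(\lambda)$.
\end{proposition}

\begin{proof}
If $\alpha=\pi(z)$, then $\alpha\in\sigma_\emptyset(x)\subseteq B(x)$ for all
reals $x\geq z$. So $\{B:\alpha\in B\}\in\mu_\pi$. Intersect these sets over
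$\alpha\in E$, using Lemma~\ref{complete}.
\end{proof}

\begin{corollary}[Sargsyan, \cite{Sargsyan}]
Under $\AD+V=L(\bR)$, $\wp_{\omega_2}(\lambda)$ carries an ordinal definable,
superfine, $\omega_2$-complete ultrafilter whenever $\lambda<\Theta$. In
particular, $\omega_2$ is ${<}\Theta$-strongly compact.
\end{corollary}

\begin{proof}
We may assume $\lambda>0$. For $y\in\bR$, let $f_y$ be the first surjection from
$\bR$ onto $\lambda$ in the canonical wellordering of the sets ordinal definable
from $y$, if there is one. As $\lambda<\Theta$ and every set in $L(\bR)$ is
ordinal definable from a real, some $f_y$ exists. Put $\pi(y\oplus z)=f_y(z)$
whenever $f_y$ exists. Then $\pi$ is ordinal definable, and hence so is
$\mu_\pi$. Now apply Lemma~\ref{complete} and Proposition~\ref{fine}.
\end{proof}

\begin{theorem}[Becker, \cite{Becker}]\label{main}
Under $\AD+V=L(\bR)$, there is a normal, fine, $\omega_2$-complete ultrafilter
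on $\wp_{\omega_2}(\dto)$. That is, $\omega_2$ is $\dto$-supercompact.
\end{theorem}

\begin{proof}
Let $\lambda=\dto$ and, by (c), let $\pi:P\to\lambda$ be a $\Sigma^2_1$-coding.
By Lemma~\ref{complete} and Proposition~\ref{fine}, only the normality of
$\mu_\pi$ needs proof. Suppose $A_\alpha\in\mu_\pi$ for $\alpha<\lambda$. Let
$y$ be given by Lemma~\ref{bases} for the coding $\pi$ and the sets
$K_\alpha=\{x:B(x)\in A_\alpha\}$. We show by induction on the length of $s$
that
\begin{center}
$B(x)\in A_\alpha$ for all reals $x\geq y$ and all $\alpha\in\sigma_s(x)$.
\end{center}
If $\alpha\in\sigma_\emptyset(x)$ then $\alpha=\pi(z)$ for some $z\leq x$, and
$B(x)\in A_\alpha$ by the choice of $y$. If $\alpha\in\sigma_{\xi\cat s}(x)$,
take $u$ from Lemma~\ref{shift}. Then $u\geq y$ and $\alpha\in\sigma_s(u)$, so
$B(x)=B(u)\in A_\alpha$ by the induction hypothesis.

Hence, for every real $x\geq y$, $B(x)$ lies in the diagonal intersection
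$\{B:\forall\alpha\in B\ (B\in A_\alpha)\}$, and this set belongs to $\mu_\pi$.

The pressing-down form of normality follows. If a function
$F:\wp_{\omega_2}(\lambda)\to\lambda$ is constant on no set in $\mu_\pi$, then
taking $A_\alpha=\{B:F(B)\neq\alpha\}$ shows that $F(B)\notin B$ for
$\mu_\pi$-almost all $B$.
\end{proof}

\section{A question}

The proof of Theorem~\ref{main} uses $\lambda=\dto$ only to obtain a coding for
which the conclusion of Lemma~\ref{bases} holds. So $\omega_2$ is
$\lambda$-supercompact for every $\lambda$ that has such a coding.

\begin{question}
Under $\AD+V=L(\bR)$, is every infinite $\lambda<\Theta$ the range of a map
$\varphi$, defined on a set of reals, that satisfies the conclusion of
Lemma~\ref{bases}?
\end{question}

\end{document}
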